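\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Del Pezzo surfaces of degree two in characteristic two]{Unirationality of del Pezzo surfaces of degree two in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic two, possibly imperfect. The anticanonical map is a double cover of the plane, branched along a conic. We prove that $X$ is unirational if it has a rational point outside the ramification curve, even when four exceptional curves pass through that point. Together with earlier work, this establishes the statement over every field. We also prove that a rational point on the ramification curve makes $X$ unirational, except possibly in three explicit families. In particular, if the conic is smooth and $X$ has no geometric automorphism of order three, then $X$ is unirational if and only if it has a rational point.
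\end{abstract}

\maketitle

\section{Introduction}

A variety over a field $k$ is \textsl{unirational} if some projective space admits a dominant rational map to it, defined over $k$. A smooth projective unirational variety has a rational point. It is an old question whether the converse holds for \textsl{del Pezzo surfaces}, the smooth, projective, geometrically integral surfaces $X$ for which $-K_X$ is ample. When the degree $K_X^2$ is at least 3, the answer is yes over every field, by work of Segre, Manin, and Koll\'ar (\cite{Man86}, Theorems 29.4 and 30.1, and \cite{Kol02}).

In degree 2 the question is open. Here $|-K_X|$ defines a separable double cover $X\longrightarrow\PP^2$, whose ramification curve we denote by $R$. At most four of the 56 geometric exceptional curves pass through a given point (\cite{STVA14}, Lemma 2.2), and a point on four of them is called a \textsl{generalized Eckardt point}. Refining a construction of Manin, Salgado, Testa, and V\'arilly-Alvarado showed that $X$ is unirational if it has a rational point that is neither a generalized Eckardt point nor a point of $R$ (\cite{STVA14}, Corollary 3.3). Over a finite field, $X$ is always unirational (\cite{STVA14}, \cite{FvL16}).

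The two remaining kinds of points were recently studied in characteristic different from 2. Gao proved that a rational generalized Eckardt point suffices (\cite{Gao26}, Theorem 1). Shramov proved the same for a rational point of $R$, provided that it is neither a hyperflex of the branch quartic nor fixed by one of its involutions (\cite{Shr26}, Theorem 1.3). The first proof uses a tame double cover, and the second uses the conics that osculate a smooth quartic. Neither is available in characteristic 2, where the branch quartic degenerates to twice a conic, which we call the \textsl{branch conic}.

\medskip

Let $k$ be any field of characteristic 2, and let $X$ be a del Pezzo surface of degree 2 over $k$. We view $X$ as a quartic in $\PP(1,1,1,2)$ with coordinates $s,t,z,w$. Our results are the following.

\begin{theorem}\label{thm1}
If $X$ has a $k$-point outside the ramification curve, then $X$ is unirational over $k$.
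\end{theorem}

\begin{theorem}\label{thm2}
Let $P$ be a $k$-point on the ramification curve of $X$. Then $X$ is unirational over $k$, except possibly if there are coordinates over $k$ in which $P=(0:0:1:0)$ and $X$ has one of the equations
\begin{align}
w^2+t\,l\,w&=tz^3+f_2z^2+f_3z+f_4,\tag{I}\label{I}\\
w^2+szw&=tz^3+(\alpha_0s^2+\alpha_2t^2)z^2+\beta t^3z+\delta_0s^4+\delta_2s^2t^2+\delta_3st^3+\delta_4t^4,\tag{II}\label{II}\\
w^2+(sz+ct^2)w&=tz^3+\alpha_0s^2z^2+\delta_1s^3t+\delta_4t^4.\tag{III}\label{III}
\end{align}
Here $l,f_2,f_3,f_4\in k[s,t]$ are forms of degrees $1,2,3,4$, and the other coefficients lie in $k$.
\end{theorem}

Theorem \ref{thm1} closes the case of generalized Eckardt points. Combined with \cite{Gao26}, Corollary 2, it shows that a del Pezzo surface of degree 2 over an arbitrary field is unirational as soon as it has a rational point outside $R$.

Theorem \ref{thm2} is not a complete answer for points of $R$, since we do not decide whether all surfaces in the three families are unirational. In (\ref{I}) and (\ref{II}) the branch conic is singular. In (\ref{III}) the map $(s,z)\mapsto(\omega s,\omega^2z)$, with $\omega$ a primitive cube root of unity, is an automorphism. We therefore obtain a criterion that puts no condition on the point.

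\begin{corollary}\label{cor}
Assume that the branch conic is smooth and that $X_{\overline{k}}$ has no automorphism of order three. Then $X$ is unirational over $k$ if and only if $X(k)\neq\emptyset$.
\end{corollary}

Both theorems are proved by finding a rational curve in the ambient space of a Weierstrass model that meets the model six times, five of them at one point. The sixth intersection point is then rational. This method was used for elliptic surfaces by Ulas \cite{Ula07}, and developed by Salgado and van Luijk \cite{SvL14} in characteristic different from 2 and 3. In general it requires a rational point on an auxiliary curve of genus one. We show that in our situation the contact conditions can be solved by successive linear equations. The main difficulty is to prove that the sixth point is a new point and does not lie on $R$. For Theorem \ref{thm1} we apply the method to a purely inseparable double cover of $X$, which plays the role of the tame cover in \cite{Gao26}.

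\medskip

Section \ref{prelim} contains the normal forms that we need and describes the sixth point. Sections \ref{outside} and \ref{on} contain the proofs of Theorems \ref{thm1} and \ref{thm2}, respectively. We end with examples in Section \ref{examples}. No computer calculations are needed.

\section{Normal forms and osculating sections}\label{prelim}

We begin by reducing unirationality to the construction of one point over a purely transcendental extension of $k$. We then choose coordinates adapted to a rational point of $X$, and define the curves that will produce new points.

\begin{proposition}\label{manin}
A del Pezzo surface of degree 2 over any field is unirational if it has a rational point that lies outside the ramification curve and is not a generalized Eckardt point.
\end{proposition}
\begin{proof}
See \cite{STVA14}, Corollary 3.3.
\end{proof}

\begin{lemma}\label{generic}
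Let $K$ be a finitely generated, purely transcendental extension of $k$.
\begin{itemize}
\item[(i)] If $X_K$ is unirational over $K$, then $X$ is unirational over $k$.
\item[(ii)] If some point of $X(K)\setminus X(k)$ lies outside $R$, then $X$ is unirational over $k$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the field $k(X)\subset K(X)$ embeds in a finitely generated, purely transcendental extension of $K$, which is also purely transcendental over $k$. For (ii), note that the generalized Eckardt points are defined over $\overline{k}$, and that $k$ is algebraically closed in $K$. So Proposition \ref{manin} applies to $X_K$, and we conclude by (i).
\end{proof}

The surface $X$ has an equation $w^2+qw=f$, where $q,f\in k[s,t,z]$ are forms of degrees 2 and 4 (\cite{Kol96}, Theorem III.3.5). The equation $q=0$ defines $R$ in $X$, and the branch conic in $\PP^2$. Let $P\in X(k)$. After a linear change of $s,t,z$, and after adding a multiple of $z^2$ to $w$, we have $P=(0:0:1:0)$. The equation then reads
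\begin{equation}\label{general}
w^2+(q_0z^2+q_1z+q_2)w=f_1z^3+f_2z^2+f_3z+f_4,
\end{equation}
where $q_i,f_i\in k[s,t]$ are forms of degree $i$. Normal forms for generalized Eckardt points are also given in the appendix of \cite{STVA14}; we include a proof of the one that we use.

\begin{lemma}\label{normal}
The coordinates can be chosen over $k$ so that the following hold.
\begin{itemize}
\item[(i)] If $P$ is a generalized Eckardt point outside $R$, then $X$ is given by
\begin{equation}\label{eck}
w^2+(z^2+tz+q_2)w=f_4.
\end{equation}
\item[(ii)] If $P$ lies on $R$, then $X$ is given by
\begin{equation}\label{ram}
w^2+(q_1z+q_2)w=tz^3+f_2z^2+f_3z+f_4.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $q_0\neq0$, and by scaling $w$ we arrange $q_0=1$. Replacing $w$ by $w+f_1z$ makes $f_1=0$. Replacing $w$ by $w+f_2$, for the new form $f_2$, then makes $f_2=0$.

An exceptional curve through $P$ maps isomorphically to a line through $(0:0:1)$. We parametrize this line as $(\lambda s_0:\lambda t_0:z)$, with $(s_0:t_0)\in\PP^1(\overline{k})$. Since the curve contains $P$, it is given by $w=w_1\lambda z+w_2\lambda^2$ for some $w_1,w_2\in\overline{k}$. The coefficients of $\lambda z^3$ and $\lambda^2z^2$ in (\ref{general}) give $w_1=0$ and then $w_2=0$. Hence $f_3(s_0,t_0)=0$, and the curve is determined by $(s_0:t_0)$. As there are four such curves, the cubic form $f_3$ is zero.

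It remains to show that $q_1\neq0$, for then we can take $t=q_1$. Write $q_2=\sum\alpha_is^{2-i}t^i$ and $f_4=\sum\delta_is^{4-i}t^i$. If $q_1=0$, then the partial derivatives of the equation with respect to $s,t,z,w$ are
$$t\theta,\quad s\theta,\quad 0,\quad z^2+q_2,\qquad\mbox{where }\theta=\alpha_1w+\delta_1s^2+\delta_3t^2.$$
Choose $(s,t)\neq(0,0)$ over $\overline{k}$ with $\alpha_1^2f_4=(\delta_1s^2+\delta_3t^2)^2$, and set $z=\sqrt{q_2}$ and $w=\sqrt{f_4}$. This is a singular point of $X$, which is impossible.

(ii) Now $q_0=0$, and smoothness of $X$ at $P$ means that $f_1\neq0$. We take $t=f_1$.
\end{proof}

Let $Y$ be any surface with an equation of the form (\ref{ram}), not necessarily smooth. We set $s=1$ and regard the $q_i$ and $f_i$ as polynomials in $t$. Throughout, we write
$$f_2=\sum_{i=0}^2\alpha_it^i,\qquad f_3=\sum_{i=0}^3\beta_it^i,\qquad f_4=\sum_{i=0}^4\delta_it^i.$$
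If we multiply (\ref{ram}) by $t^2$ and put $x=tz$ and $y=tw$, we obtain the Weierstrass equation $G=0$, where
\begin{equation}\label{G}
G=y^2+\psi y+x^3+f_2x^2+tf_3x+t^2f_4,\qquad \psi=q_1x+tq_2.
\end{equation}
Let $K$ be an extension of $k$. Substituting polynomials
$$x=x_0+x_1t+x_2t^2,\qquad y=y_0+y_1t+y_2t^2+y_3t^3$$
over $K$ turns $\psi$ and $G$ into polynomials in $t$. The latter has degree at most 6, and we write it as $\sum G_it^i$.

\begin{definition}
Such a pair $(x,y)$ is an \textsl{osculating section} of $Y$ over $K$ if $G_0=\cdots=G_4=0$.
\end{definition}

\begin{lemma}\label{residual}
Let $(x,y)$ be an osculating section over $K$ with $G_5G_6\neq0$, and set $t_0=G_5/G_6$. Then
$$\bigl(1:t_0:x(t_0)/t_0:y(t_0)/t_0\bigr)$$
is a $K$-point of $Y$. The form $q_1z+q_2$ vanishes at this point if and only if $\psi(t_0)=0$.
\end{lemma}
\begin{proof}
The element $t_0$ is a nonzero root of $G=t^5(G_5+G_6t)$, and we have $\psi=t(q_1z+q_2)$.
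\end{proof}

We call this point the \textsl{residual point} of $(x,y)$. In what follows, $m$ and $n$ are independent variables over $k$, and $O(n^j)$ stands for an element of $k(m)(n)$ of degree at most $j$ in $n$.

\section{Proof of Theorem \ref{thm1}}\label{outside}

By Proposition \ref{manin}, only generalized Eckardt points need attention. We first cover the surface (\ref{eck}) by a surface of the form (\ref{ram}) (Lemma \ref{cover}). In Proposition \ref{key1} we construct an osculating section of this cover and estimate its residual point.

\medskip

Let $X$ be given by (\ref{eck}), and let $Y$ be the surface
\begin{equation}\label{Y}
W^2+tZW=tZ^3+q_2Z^2+f_4
\end{equation}
in $\PP(1,1,1,2)$ with coordinates $s,t,Z,W$. It has the form (\ref{ram}), and its coefficient $f_2$ is the form $q_2$ of $X$. Accordingly, we write $q_2=\alpha_0+\alpha_1t+\alpha_2t^2$ in this section.

\begin{lemma}\label{cover}
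If $(s:t:Z:W)$ is a point of $Y$ with $Z\neq0$, then $(s:t:Z+W/Z:Z^2)$ is a point of $X$. It lies on $R$ if and only if $Z^4=f_4(s,t)$.
\end{lemma}
\begin{proof}
For $z=Z+W/Z$ and $w=Z^2$ we have
$$w^2+(z^2+tz+q_2)w=W^2+tZW+tZ^3+q_2Z^2=f_4.$$
This also gives $z^2+tz+q_2=(Z^4+f_4)/Z^2$.
\end{proof}

\begin{proposition}\label{key1}
Assume that $\delta_0\neq0$. Then $Y$ has a point $(1:t_0:Z:W)$ over $k(m,n)$ such that $t_0\neq0$ has negative degree in $n$, and $Z$ has positive degree in $n$.
\end{proposition}
\begin{proof}
For the surface $Y$ we have $G=y^2+txy+x^3+q_2x^2+t^2f_4$. Let $\lambda,v_0,v_1\in k(m)$ be elements to be chosen, and set
$$M=m+nt,\qquad v=v_0+v_1t,\qquad x=M^2+tM+q_2+\lambda t^2,\qquad y=xM+t^2v.$$
The coefficients of $x$ are
$$x_0=m^2+\alpha_0,\qquad x_1=m+\alpha_1,\qquad x_2=n^2+n+\alpha_2+\lambda.$$
Since $y^2+txy=x^2(M^2+tM)+t^4v^2+t^3xv$, we find
$$G=t^2\left(\lambda x^2+t^2v^2+txv+f_4\right).$$
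Therefore $G_0=G_1=0$, and
\begin{align*}
G_2&=\lambda x_0^2+\delta_0,\\
G_3&=x_0v_0+\delta_1,\\
G_4&=\lambda x_1^2+v_0^2+x_0v_1+x_1v_0+\delta_2,\\
G_5&=x_1v_1+x_2v_0+\delta_3,\\
G_6&=\lambda x_2^2+v_1^2+x_2v_1+\delta_4.
\end{align*}
The equations $G_2=G_3=G_4=0$ determine $\lambda$, $v_0$, and $v_1$ in $k(m)$, in this order. With these values, $(x,y)$ is an osculating section. As $\delta_0\neq0$, we have $\lambda\neq0$, so $G_6$ has degree 4 in $n$.

The polynomial $G_5$ has degree at most 2 in $n$, and we claim that it is nonzero. If $\delta_1\neq0$, then $v_0\neq0$, and $G_5$ has degree exactly 2. If $\delta_1=0$, then $v_0=0$, and
$$G_5=\delta_0\xi^3+\delta_2\xi+\delta_3,\qquad\mbox{where }\xi=\frac{x_1}{x_0}=\frac{m+\alpha_1}{m^2+\alpha_0}.$$
This is nonzero because $\xi$ is transcendental over $k$.

So Lemma \ref{residual} applies, with $0\neq t_0=O(n^{-2})$. It follows that $x(t_0)=x_0+O(n^{-2})$. Hence $Z=x(t_0)/t_0$ has degree at least 2 in $n$.
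\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $P\in X(k)$ lie outside $R$. By Proposition \ref{manin} we may assume that $P$ is a generalized Eckardt point, and by Lemma \ref{normal} that $X$ is given by (\ref{eck}).

If $\delta_0=0$, then $(1:0:m:0)$ is a point of $X$ over $k(m)$ that is not defined over $k$. The form $q$ takes the value $m^2+\alpha_0\neq0$ there, so Lemma \ref{generic} (ii) applies.

If $\delta_0\neq0$, take the point of Proposition \ref{key1}. Then $Z^4$ has positive degree in $n$, while $f_4(t_0)$ has degree 0. By Lemma \ref{cover} we obtain a point of $X$ over $k(m,n)$ that lies outside $R$. It is not defined over $k$, since $t_0\notin k$. Again Lemma \ref{generic} (ii) shows that $X$ is unirational.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{on}

Now let $P$ lie on $R$, and let $X$ be given by (\ref{ram}). We first use Theorem \ref{thm1} to reduce the problem to three non-vanishing statements (Lemma \ref{criterion}). We then distinguish two cases according to the singularity at $P$ of the curve $t=0$ (Remark \ref{spine}). The first is treated in Proposition \ref{key2}, and the second in Lemma \ref{nodalsection} and Proposition \ref{key3}.

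\begin{lemma}\label{criterion}
Suppose that $X$ has an osculating section over $k(m)$ or $k(m,n)$ for which $G_5$, $G_6$, and $\psi(G_5/G_6)$ are nonzero. Then $X$ is unirational over $k$.
\end{lemma}
\begin{proof}
Let $K$ be the field in question. By Lemma \ref{residual}, the residual point is a $K$-point outside $R$. Theorem \ref{thm1} shows that $X_K$ is unirational, and Lemma \ref{generic} (i) applies.
\end{proof}

\begin{remark}\label{spine}
The curve $t=0$ is the unique anticanonical curve on $X$ that is singular at $P$; it is called the \textsl{spine} in \cite{STVA14}, Section 2.3. Its tangent cone at $P$ is given by $w^2+q_1(s,0)w+f_2(s,0)=0$. So the spine has a node at $P$ exactly when $q_1$ is not a multiple of $t$.
\end{remark}

We start with the case where the spine does not have a node at $P$.

\begin{proposition}\label{key2}
Assume that $q_1=\varepsilon t$ and $q_2=c_0s^2+c_1st+c_2t^2$, with $(\varepsilon,c_0)\neq(0,0)$. Then $X$ is unirational over $k$.
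\end{proposition}
\begin{proof}
First note that $(c_0,\beta_0)\neq(0,0)$. Otherwise the partial derivatives of (\ref{ram}) with respect to $s$, $z$, and $w$ would vanish along the curve $t=0$. The derivative with respect to $t$ vanishes at some geometric point of this projective curve, so $X$ would be singular. Hence
$$r=\beta_0+c_0m$$
is a nonzero element of $k[m]$.

We have $\psi=t(\psi_1+\psi_2t+\psi_3t^2)$, where $\psi_{i+1}=\varepsilon x_i+c_i$. Set $e_i=x_i+\alpha_i$, so that $x^3+f_2x^2=(e_0+e_1t+e_2t^2)x^2$. Expanding (\ref{G}) gives
\begin{align*}
G_0&=y_0^2+e_0x_0^2,\\
G_1&=\psi_1y_0+e_1x_0^2+\beta_0x_0,\\
G_2&=y_1^2+\psi_1y_1+\psi_2y_0+e_2x_0^2+e_0x_1^2+\beta_0x_1+\beta_1x_0+\delta_0,\\
G_3&=\psi_1y_2+\psi_2y_1+\psi_3y_0+e_1x_1^2+\beta_0x_2+\beta_1x_1+\beta_2x_0+\delta_1,\\
G_4&=y_2^2+\psi_1y_3+\psi_2y_2+\psi_3y_1+e_0x_2^2+e_2x_1^2+\beta_1x_2+\beta_2x_1+\beta_3x_0+\delta_2,\\
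G_5&=\psi_2y_3+\psi_3y_2+e_1x_2^2+\beta_2x_2+\beta_3x_1+\delta_3,\\
G_6&=y_3^2+\psi_3y_3+e_2x_2^2+\beta_3x_2+\delta_4.
\end{align*}
We take
$$x_0=m^2+\alpha_0,\qquad y_0=mx_0,\qquad x_1=\alpha_1+\varepsilon m+\frac{r}{x_0},\qquad y_1=n.$$
Then $G_0=G_1=0$, and $\psi_1=\varepsilon x_0+c_0$ is nonzero by assumption. The equations $G_2=0$, $G_3=0$, and $G_4=0$ are linear in $x_2$, $y_2$, and $y_3$, respectively, with coefficients $x_0^2$, $\psi_1$, and $\psi_1$. Solving them in this order gives an osculating section with $x_2,y_2,y_3\in k(m)[n]$.

The polynomial $x_2$ has degree 2 in $n$. Using $\beta_0+\varepsilon y_0=m\psi_1+r$ and $e_0=m^2$, we find
$$y_2=\Bigl(m+\frac{r}{\psi_1}\Bigr)x_2+O(n),\qquad y_3=\frac{r^2}{\psi_1^3}\,x_2^2+O(n^3).$$
It follows that $G_6$ has degree 8 in $n$, and that
\begin{equation}\label{G5}
G_5=\Bigl(\frac{\psi_2r^2}{\psi_1^3}+\frac{\varepsilon r}{\psi_1}+\frac{r}{x_0}\Bigr)x_2^2+O(n^3)
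=\frac{r\,(r\psi_2x_0+c_0\psi_1^2)}{\psi_1^3x_0}\,x_2^2+O(n^3).
\end{equation}
If $G_5\neq0$, then $t_0=G_5/G_6$ is $O(n^{-4})$, so $\psi(t_0)/t_0=\psi_1+O(n^{-4})$ is nonzero, and Lemma \ref{criterion} finishes the proof.

Assume for a contradiction that $G_5=0$. By (\ref{G5}) we have the identity
\begin{equation}\label{identity}
r\cdot\psi_2x_0=c_0\psi_1^2,\qquad\mbox{where }\psi_2x_0=(\varepsilon^2m+\varepsilon\alpha_1+c_1)x_0+\varepsilon r\in k[m].
\end{equation}
If $c_0=0$, then $\varepsilon\neq0$, so $\psi_2x_0$ has degree 3 in $m$ and (\ref{identity}) fails. Hence $c_0\neq0$. Evaluating (\ref{identity}) at $m=\sqrt{\alpha_0}$, where $x_0$ vanishes, gives $\varepsilon\,r(\sqrt{\alpha_0})^2=c_0^3$. Therefore $\varepsilon\neq0$ and $r(\sqrt{\alpha_0})\neq0$.

Let $\Omega$ be an algebraic closure of $\overline{k}(m)$. Extend the valuation at $m=\sqrt{\alpha_0}$ to a valuation $\ord$ on $\Omega$, scaled so that $\ord x_0=1$. Then
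$$\ord m\geq0,\qquad\ord y_0\geq1,\qquad\ord\psi_1=0,\qquad\ord x_1=\ord e_1=\ord\psi_2=-1.$$
Now specialize $n$ to a root in $\Omega$ of the polynomial $x_2$, so that $x_2=0$, $e_2=\alpha_2$, and $\psi_3=c_2$. The equation $G_2=0$ gives $\ord(y_1^2+\psi_1y_1)\geq-2$, so $\ord y_1\geq-1$. In $G_3$, the term $e_1x_1^2$ has valuation $-3$, and all other terms except $\psi_1y_2$ have valuation at least $-2$. Thus $\ord y_2=-3$. In the same way, the term $y_2^2$ in $G_4$ forces $\ord y_3=-6$. In $G_5$, the term $\psi_2y_3$ then has valuation $-7$, and all other terms have valuation at least $-3$. So the specialization of $G_5$ is nonzero, which is a contradiction.
\end{proof}

Next we assume that the spine has a node at $P$, and we take $s=q_1$. Adding a linear form in $s,t$ to $z$, we arrange that $q=sz+ct^2$ with $c\in k$. Adding a multiple of $tz$ to $w$ removes the monomial $stz^2$ from $f$. Finally, adding a quadratic form in $s,t$ to $w$ removes the terms of $f_3$ that are divisible by $s$. These changes fix $P$, and they bring the equation of $X$ to the form
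\begin{equation}\label{nodal}
w^2+(sz+ct^2)w=tz^3+(\alpha_0s^2+\alpha_2t^2)z^2+\beta t^3z+\sum_{i=0}^4\delta_is^{4-i}t^i.
\end{equation}
In this case the last contact condition is quadratic. The value of $v_0$ in the next lemma is chosen to make its quadratic term disappear.

\begin{lemma}\label{nodalsection}
Let $X$ be given by (\ref{nodal}), with $(c,\delta_1)\neq(0,0)$. In $k(m)$, define
\begin{gather*}
x_0=m^2+m+\alpha_0,\qquad u=x_0^{-1},\qquad v_0=\delta_0u^2,\qquad\lambda=\delta_0(u^3+u^2),\\
x_1=\frac{\delta_0^2u^5+\alpha_2\delta_0u^2+\delta_2+\beta x_0}{\delta_1u+cx_0},\qquad x_2=x_1^2+\alpha_2+\lambda,\\
h=\delta_0u^3x_1+\delta_1u,\qquad v_1=h+cm.
\end{gather*}
Then $x=x_0+x_1t+x_2t^2$ and $y=x(m+x_1t)+t^2(v_0+v_1t)$ form an osculating section, and
\begin{align*}
G_5&=x_2h+cx_1^2+cv_0+\beta x_1+\delta_3,\\
G_6&=\lambda x_2^2+v_1^2+cx_1x_2+cv_1+\beta x_2+\delta_4.
\end{align*}
\end{lemma}
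\begin{proof}
Here $\psi=x+ct^3$. Put $M=m+x_1t$ and $v=v_0+v_1t$. Then $y=xM+t^2v$ and $x=M^2+M+f_2+\lambda t^2$, so (\ref{G}) becomes
$$G=t^2\left(\lambda x^2+t^2v^2+xv+ctxM+ct^3v+\beta t^2x+f_4\right).$$
Using $v_1=h+cm$, we read off the stated values of $G_5$ and $G_6$, as well as
\begin{align*}
G_2&=\lambda x_0^2+x_0v_0+\delta_0,\\
G_3&=x_0h+x_1v_0+\delta_1,\\
G_4&=\lambda x_1^2+v_0^2+x_1h+x_2v_0+cx_0x_1+\beta x_0+\delta_2.
\end{align*}
The first two vanish by the definitions of $v_0$, $\lambda$, and $h$. Substituting $h$ and $x_2$ in the third gives
$$G_4=(\lambda+\delta_0u^3+v_0)x_1^2+(\delta_1u+cx_0)x_1+v_0(v_0+\alpha_2+\lambda)+\beta x_0+\delta_2.$$
The coefficient of $x_1^2$ is zero, and $v_0(v_0+\alpha_2+\lambda)=\delta_0^2u^5+\alpha_2\delta_0u^2$. So $G_4=0$ by the definition of $x_1$.
\end{proof}

\begin{proposition}\label{key3}
Let $X$ be given by (\ref{nodal}). If $(c,\delta_1)\neq(0,0)$ and $(\delta_0,\alpha_2,\delta_3)\neq(0,0,0)$, then $X$ is unirational over $k$.
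\end{proposition}
\begin{proof}
We show that the section of Lemma \ref{nodalsection} satisfies the conditions of Lemma \ref{criterion}. The polynomial $x_0\in k[m]$ is separable, so there is a discrete valuation $\ord$ on $k(m)$, trivial on $k$, with $\ord x_0=1$ and $\ord m\geq0$. We write $O(x_0^j)$ for an element of valuation at least $j$.

\smallskip

\textsl{Assume $\delta_0\neq0$.} Then $\ord x_1=-4$ if $\delta_1\neq0$, and $\ord x_1=-6$ otherwise. We also have $\lambda=\delta_0u^3(1+x_0)$. It follows that
$$x_2=x_1^2\bigl(1+O(x_0^5)\bigr),\qquad h=\delta_0u^3x_1\bigl(1+O(x_0^5)\bigr),\qquad\ord v_1=\ord x_1-3.$$
The dominant terms of $G_5$ and $G_6$ are $x_2h$ and $\lambda x_2^2$, and in both cases the valuation of every other term is larger by at least 5. Therefore
$$G_5=\delta_0u^3x_1^3\bigl(1+O(x_0^5)\bigr),\qquad G_6=\delta_0u^3(1+x_0)x_1^4\bigl(1+O(x_0^5)\bigr).$$
Both are nonzero, and $t_0=G_5/G_6$ satisfies $x_1t_0=(1+x_0)^{-1}+O(x_0^5)$. In particular $t_0=O(x_0^4)$. We obtain
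\begin{align*}
\psi(t_0)&=x_0+x_1t_0+x_2t_0^2+ct_0^3\\
&=x_0+\frac{1}{1+x_0}+\frac{1}{(1+x_0)^2}+O(x_0^5)=\frac{x_0^3}{(1+x_0)^2}+O(x_0^5),
\end{align*}
which is nonzero.

\smallskip

\textsl{Assume $\delta_0=0$.} Then $(1:0:0:0)$ lies on $X$, and smoothness at this point gives $\delta_1\neq0$. We have
$$v_0=\lambda=0,\qquad h=\delta_1u,\qquad x_1=O(x_0),\qquad x_2=\alpha_2+O(x_0^2).$$
Hence
$$G_5=\alpha_2\delta_1u+\delta_3+O(x_0),\qquad G_6=\delta_1^2u^2\bigl(1+O(x_0)\bigr).$$
Both are nonzero, since $(\alpha_2,\delta_3)\neq(0,0)$. Moreover $t_0=O(x_0)$, so $\psi(t_0)=x_0+O(x_0^2)$ is nonzero as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{normal} we may assume that $X$ is given by (\ref{ram}). Suppose first that $q_1=\varepsilon t$. By Proposition \ref{key2}, the surface $X$ is unirational unless $\varepsilon=c_0=0$. In that case $q=t(c_1s+c_2t)$, and the equation has the form (\ref{I}).

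Now suppose that $q_1$ is not a multiple of $t$, so that $X$ is given by (\ref{nodal}). If $c=\delta_1=0$, the equation has the form (\ref{II}). Otherwise Proposition \ref{key3} shows that $X$ is unirational unless $\delta_0=\alpha_2=\delta_3=0$.

In this last case $\delta_1\neq0$, as we saw in the proof of Proposition \ref{key3}. Interchange $s$ and $z$, and replace $t$ by $t/\delta_1$. The result is again an equation of the form (\ref{nodal}), in which the coefficients $\delta_1,\alpha_2,\delta_3$ are replaced by
$$\delta_1^{-1},\qquad\delta_2\delta_1^{-2},\qquad\beta\delta_1^{-3}.$$
A second application of Proposition \ref{key3} shows that $X$ is unirational unless also $\delta_2=\beta=0$. Then the original equation has the form (\ref{III}).
\end{proof}

\section{Examples}\label{examples}

In the first two examples we take $k=\FF_2(\tau)$, and we specialize $m$ and $n$ to obtain explicit rational points. The third example is a surface that our method does not reach.

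\subsection{A generalized Eckardt point}

\begin{example}
Let $X$ be given by
$$w^2+(z^2+tz+st)w=\tau s^4+st^3+t^4.$$
The derivative with respect to $z$ is $tw$. There is no singular point with $w=0$, since the right-hand side is separable. A singular point with $t=0$ would have $z=0$ and $sw=0$, which is impossible. So $X$ is a del Pezzo surface. The equation $w=0$ defines four conjugate exceptional curves through $(0:0:1:0)$.

For $m=1$ and $n=0$, the construction in Proposition \ref{key1} gives $x=y=1+\tau t^2$, with $G_5=1$ and $G_6=\tau^3+1$. We obtain the point
$$(1:t_0:Z+1:Z^2)\in X(k),\qquad\mbox{where }t_0=\frac{1}{\tau^3+1},\quad Z=\frac{1}{t_0}+\tau t_0.$$
\end{example}

\subsection{Points of the ramification curve}

\begin{example}
Let $X$ be given by
$$w^2+(sz+t^2)w=tz^3+s^2z^2+\tau s^4.$$
The derivatives with respect to $t$, $w$, and $z$ show that a singular point would have $z=t=sw=0$, so $X$ is smooth. The normalization of the spine at $(0:0:1:0)$ is the conic with affine equation $w^2+zw+z^2=\tau$. It has no $k$-point, since norms from $\FF_4(\tau)$ have even valuation at $\tau=0$. So the spine cannot be parametrized over $k$.

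For $m=0$, Lemma \ref{nodalsection} gives
$$x=1+\tau^2t+\tau^4t^2,\qquad y=\tau^2t+(\tau^4+\tau)t^2+(\tau^6+\tau^3)t^3,$$
and $G=t^5(\tau^7+\tau^4+\tau+\tau^3t)$. Hence $t_0=(\tau^6+\tau^3+1)/\tau^2$. The element $\psi(t_0)=x(t_0)+t_0^3$ has a pole at $\tau=0$, so the residual point is a $k$-point outside $R$.
\end{example}

\begin{example}
Let $k=\FF_2(a,b,e)$ with $a,b,e$ independent variables, and let $X$ be given by
$$w^2+(sz+t^2)w=tz^3+as^2z^2+bs^3t+et^4.$$
A singular point would have $t\neq0$, and after setting $t=1$ it would satisfy $sz=1$ and $w=z^3=bs^3$. This gives $b=w^2=a+e$, so $X$ is smooth. It belongs to the family (\ref{III}), and $(0:0:1:0)$ and $(1:0:0:0)$ are $k$-points of $R$. At both points the section of Lemma \ref{nodalsection} has $x_1=x_2=0$ and $G_5=0$, so it yields no new point. We do not know whether this surface is unirational over $k$.
\end{example}

\end{document}
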